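\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dpa}{\overline{\partial}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ebar}{\overline{\mathcal{E}}(h_\bullet)}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
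\numberwithin{equation}{section}

\begin{document}
\title[Strong openness on Hilbert bundles]{Strong openness on Hilbert bundles\\ and an approximation problem of Lempert}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lempert proposed an approximation statement as the form that the strong openness theorem should take on holomorphic Hilbert bundles. We show that it is false, even for metrics on a disc that are smooth and flat outside a Cantor set, and we identify the obstruction with a sheaf of distributions of finite energy. In every dimension, we prove that the set where approximation fails is either empty or non-pluripolar, and that Lempert's statement holds whenever the operator norm of the limit metric is locally integrable outside a closed pluripolar set. The integrability exponent is sharp, and in dimension one the removable closed sets are exactly the polar ones.
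\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Strong openness and Lempert's approximation problem}

The multiplier ideal sheaf $\mathcal I(\varphi)$ of a plurisubharmonic function $\varphi$ consists of the holomorphic germs that are square integrable against $e^{-\varphi}$. The strong openness theorem of Guan-Zhou \cite{GZ15a} says that
$$\bigcup_j\mathcal I(\varphi_j)=\mathcal I(\varphi)$$
whenever plurisubharmonic functions $\varphi_j$ increase to $\varphi$. It contains the openness conjecture of Demailly-Koll\'ar \cite{DK01}, which had been proved by Favre-Jonsson \cite{FJ05} in dimension two and by Berndtsson \cite{Ber15} in general.

Lempert \cite{Lem17} studied the same question on holomorphic Hilbert bundles. Bundles of infinite rank arise naturally in $L^2$ theory, for instance as bundles of Bergman spaces \cite{Ber09}. His setting is the following.

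\begin{defi}\label{def adm}
Let $E$ be a holomorphic Hilbert bundle over an open set $U\subset\C^n$.
\begin{enumerate}[\rm(1)]
\item A function $E\to[0,+\infty]$, $e\mapsto|e|^2_k$, is a metric whose Nakano curvature dominates $0$ if it is the pointwise increasing limit of Nakano semi-positive Hermitian metrics of class $C^2$.
\item A sequence $h_1\ge h_2\ge\cdots$ of such metrics is called admissible if its pointwise limit $h$ is bounded below by a continuous Hermitian metric.
\end{enumerate}
\end{defi}

We write $A^2(U,h)$ for the space of holomorphic sections with $\|F\|^2_{U,h}:=\int_U|F|_h^2<+\infty$, and $\cE(h)$ for the multiplier submodule sheaf formed by their germs. Lempert proved that $\bigcup_j\cE(h_j)=\cE(h)$ for an admissible sequence if $E$ has finite rank, or more generally if the union is locally finitely generated. Liu-Xiao-Yang-Zhou \cite{LXYZ} extended the finite rank theorem to metrics that are Nakano semi-positive in the sense of optimal $L^2$ estimates \cite{DNWZ23,In22}, and they obtained effectiveness and stability results. Their proofs go through $\det h$, and they point out that this leaves infinite rank out of reach.

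In infinite rank the equality $\bigcup_j\cE(h_j)=\cE(h)$ already fails for an infinite direct sum of line bundles \cite[Section 7]{Lem17}. In that example the union is nevertheless dense. This led Lempert to propose density as the general form of strong openness.

\medskip
$\bullet$ \textbf{Problem} \cite[Section 7]{Lem17}. Let $(h_j)$ be an admissible sequence on a holomorphic Hilbert bundle over a pseudoconvex open set $U\subset\C^n$. Let $F\in A^2(U,h)$ and let $U'\Subset U$ be open. Is $F|_{U'}$ a limit, for the norm $\|\cdot\|_{U',h}$, of elements of $\bigcup_jA^2(U',h_j)$?
\medskip

In finite rank the answer is affirmative by strong openness. Global density theorems are known there as well: see Forn\ae ss-Wu \cite{FW18} for weights on $\C^n$, and Xiao-Yu \cite{XY26}, who extend results of Li-Zhou to vector bundles on Stein and on hyperconvex manifolds. We know of no earlier result on the problem in infinite rank beyond those of \cite{Lem17}.

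\subsection{Failure and validity of strong openness in infinite rank}

It is convenient to localize the problem.

\begin{defi}
Let $(h_j)$ be admissible. We denote by $\Ebar\subset\cE(h)$ the sheaf of germs $(F,z)$ such that, on some neighborhood $U'$ of $z$, the section $F$ is a $\|\cdot\|_{U',h}$-limit of elements of $\bigcup_jA^2(U',h_j)$. The defect set of a section $F$ of $\cE(h)$ is the closed set
$$\Sigma(F):=\{z\mid (F,z)\notin\Ebar_z\}.$$
\end{defi}

In a local trivialization with fiber $H$, we put $\|h\|(z):=\sup_{\|x\|\le1}|x|^2_{h(z)}$. We say that $\|h\|$ belongs to $L^p$ if it is majorized by a function in $L^p$. For a compact set $K\subset\C$, let $\mathcal W_K$ be the sheaf of distributions that are supported in $K$ and lie locally in the Sobolev space $W^{-1,2}$. Its sections include all positive measures on $K$ of finite logarithmic energy. Hence it is nonzero when $K$ is not polar.

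Our first theorem answers Lempert's problem in the negative and computes the obstruction.

\begin{thm}[Theorem \ref{thm counter}]\label{intro counter}
Let $D\subset\C$ be a disc and let $K\subset D$ be a compact set of area zero. There is an admissible sequence on a trivial Hilbert bundle over $D$ such that all $h_j$ and $h$ are smooth flat Hermitian metrics on $D\setminus K$, and there is an exact sequence of $\cO$-modules
$$0\longrightarrow\Ebar\longrightarrow\cE(h)\longrightarrow\mathcal W_K\longrightarrow0.$$
\end{thm}

One may take for $K$ a segment, or a Cantor set of arbitrarily small positive dimension. Then a constant section of finite $h$-norm cannot be approximated, even uniformly on compact subsets of $D$ (Remark \ref{rem uniform}). Products give counterexamples in all dimensions.

Secondly, we show that approximation never fails on a small set only. This needs no assumption on the singularities of the metrics.

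\begin{thm}[Theorem \ref{thm removal}]\label{intro removal}
Let $(h_j)$ be an admissible sequence over a bounded hyperconvex open set $D\subset\C^n$, and let $F\in A^2(D,h)$. If $\Sigma(F)$ is pluripolar, then $F$ lies in the closure of $\bigcup_jA^2(D,h_j)$. In particular $\Sigma(F)$ is empty.
\end{thm}

Thirdly, we prove a strong openness theorem that involves neither a determinant nor finite generation.

\begin{thm}[Corollary \ref{cor soc}]\label{intro soc}
Let $(h_j)$ be an admissible sequence on a holomorphic Hilbert bundle $E$ over $U\subset\C^n$, and let $Z\subset U$ be closed and pluripolar. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $\|h\|$ is locally integrable on $U\setminus Z$;
\item $n=1$ and $\cE(h)=\cO(E)$ on $U\setminus Z$.
\end{enumerate}
Then $\bigcup_jA^2(D,h_j)$ is dense in $A^2(D,h)$ for every bounded hyperconvex open set $D\subset U$. In particular $\Ebar=\cE(h)$, and Lempert's problem has an affirmative answer for $(h_j)$.
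\end{thm}

For almost everywhere finite metrics of finite rank, condition (a) holds automatically with $Z$ analytic, and we recover the theorems of Guan-Zhou and Lempert in that case (Remark \ref{rem finite}).

Lastly, the hypotheses above cannot be relaxed in the following sense.

\begin{thm}[Corollary \ref{cor sharp}]\label{intro sharp}
Let $D\subset\C$ be a disc.
\begin{enumerate}[\rm(1)]
\item A closed subset $Z$ of $D$ is polar if and only if $\bigcup_jA^2(D,h_j)$ is dense in $A^2(D,h)$ for every admissible sequence with $\|h\|$ locally bounded on $D\setminus Z$.
\item A compact subset of $D$ of area zero is a defect set if and only if it has no nonempty relatively open polar subset.
\item For every $n\ge1$ and $0<p<1$, there is an admissible sequence over a polydisc in $\C^n$ with $\|h\|\in L^p$ and $\Ebar\ne\cE(h)$.
\end{enumerate}
\end{thm}

Two questions remain open for $n\ge2$. We do not know whether every non-pluripolar closed set carries a counterexample. We also do not know whether the restriction $n=1$ can be removed from condition (b).

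The proofs rest on three ideas.

$\bullet$ A closed pluripolar set can be cut out by a function whose gradient is bounded with respect to the Levi form of a uniformly bounded plurisubharmonic weight. We glue local approximations away from the defect set, and only afterwards choose the index $j$ for which the $\dpa$-equation is solved. Cutting off along sublevel sets is familiar from Guan-Zhou \cite{GZ15b}, and weighted approximation was used to study openness by Chen \cite{Chen16}.

$\bullet$ Extension from a hyperplane that passes close to the given point is the method of Guan-Zhou \cite{GZ15a}; see also \cite{Hiep14,Lem17}. We apply it to constant sections, with bounds that are uniform over the unit sphere of the fiber. A contraction argument in a Banach space of power series then takes the place of the Noetherian property.

$\bullet$ In finite rank, a square integrable meromorphic section is holomorphic. In infinite rank, $(z-T)^{-1}x$ can be square integrable across the spectrum of an operator $T$ without being holomorphic there. We take for $T$ multiplication by the coordinate on a Sobolev space of negative order. The same operator on a Sobolev space of positive order serves to build metrics $h_j$ that exclude such singularities. This use of Sobolev spaces is reminiscent of Putinar's scalar extensions \cite{Put84}, and polar sets enter as in Carleson's theorem on removable singularities of $L^2$ holomorphic functions \cite{Car67}.

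\subsection{Notation}

Integrals are taken with respect to Lebesgue measure. We write $\Delta_r$ for the disc $\{|z|<r\}$, $\Delta$ for $\Delta_1$, and $\mathbb B^m$ for the unit ball of $\C^m$. A bounded open set $D$ is called hyperconvex if it carries a smooth plurisubharmonic function $\rho<0$ such that $\{\rho\le-c\}$ is compact for all $c>0$. The letter $h$ always denotes the limit of the admissible sequence under discussion. On each fiber, $|\cdot|_h$ is a norm that may take the value $+\infty$.

\subsection{Organization}

Section 2 collects the tools from $L^2$ theory and some facts on Sobolev spaces. Section 3 proves Theorem \ref{intro removal}, and Section 4 proves Theorem \ref{intro soc}. Section 5 contains the counterexample and the sharpness results. Section 6 gives an example of finite rank that shows how the phenomenon emerges as the rank grows.

\section{Preliminaries and useful results}

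\subsection{$L^2$ estimates and $L^2$ extension on Hilbert bundles}

Let $\phi$ be smooth and strictly plurisubharmonic. For an $E$-valued $(0,1)$-form $\alpha$ and a metric $k$, put
$$|\alpha|^2_{k,\phi}:=\sum_{\nu=1}^n|\alpha(\bar\zeta_\nu)|^2_k,$$
where $\zeta_1,\dots,\zeta_n$ is an orthonormal basis of $T^{1,0}$ for the Levi form of $\phi$. For a scalar form we write $|\alpha|_\phi$.

\begin{lem}[{\cite[Theorem 5.1]{Lem17}}]\label{lem hor}
Let $D\subset\C^n$ be pseudoconvex, and let $k$ be a metric on a holomorphic Hilbert bundle $E\to D$ whose Nakano curvature dominates $0$. Let $\phi$ be smooth and strictly plurisubharmonic on $D$, and let $\alpha$ be a smooth $\dpa$-closed $E$-valued $(0,1)$-form. Then there is a section $u$ with $\dpa u=\alpha$ and
$$\int_D|u|^2_ke^{-\phi}\le\int_D|\alpha|^2_{k,\phi}e^{-\phi},$$
whenever the last integral is finite.
\end{lem}

Put $P:=\mathbb B^{n-1}\times\Delta$ and $S_w:=\mathbb B^{n-1}\times\{w\}$. For $n=1$ the slice $S_w$ is a point, and integration over it means evaluation.

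\begin{lem}[{\cite[Theorem 6.1]{Lem17}}]\label{lem ot}
There is a constant $C_1$, depending only on $n$, with the following property. Let $k$ be a metric on $P\times H$ whose Nakano curvature dominates $0$, and let $|w|\le1/2$. Then every $f\in A^2(S_w,k)$ extends to some $F\in A^2(P,k)$ with $\|F\|_{P,k}\le C_1\|f\|_{S_w,k}$.
\end{lem}

This is the cited theorem for the function $r=|z_n-w|^2/(8e^2)$, applied to the extension of $f$ that is independent of $z_n$. We have used that $r\log^2r$ is bounded.

The restriction of an admissible sequence to a complex submanifold is again admissible. We shall also use the following consequence of dominated convergence, both for sections and for forms:
\begin{equation}\label{eq dct}
\text{if }\int|G|^2_{h_{j_0}}<+\infty\text{ for some }j_0,\text{ then }\int|G|^2_{h_j}\longrightarrow\int|G|^2_h.
\end{equation}

\subsection{A Banach space of power series}

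Let $\mathcal A_r$ be the Banach space of $H$-valued power series $G=\sum_\alpha c_\alpha z^\alpha$ in $n$ variables with
$$\|G\|_{\mathcal A_r}:=\sum_\alpha\|c_\alpha\|r^{|\alpha|}<+\infty.$$

\begin{lem}\label{lem baire}
Let $(h_j)$ be admissible on $\Delta_r^n\times H$, and assume that $\cE(h)_0$ contains every $H$-valued holomorphic germ at $0$. Then there are $0<r'\le r$ and $C>0$ such that
$$\|G\|_{\Delta^n_{r'},h}\le C\|G\|_{\mathcal A_r}\qquad\text{for all }G\in\mathcal A_r.$$
\end{lem}

\begin{proof}
The function $(z,G)\mapsto|G(z)|^2_h$ is Borel on $\Delta_r^n\times\mathcal A_r$. Since $\Delta^n_r$ is second countable, it is measurable for the product $\sigma$-algebra. By Tonelli's theorem, the sets
$$B_l:=\{G\in\mathcal A_r\mid\|G\|_{\Delta^n_{r/l},h}\le l\},\qquad l=1,2,\dots,$$
are Borel. They are convex and symmetric, and by assumption they cover $\mathcal A_r$. By Baire's theorem some $B_l$ is not meager. By Pettis' theorem \cite[Theorem 9.9]{Kec95}, the set $B_l-B_l=2B_l$ is then a neighborhood of $0$.
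\end{proof}

\subsection{Sobolev spaces and the Cauchy transform}

For $\eta\in\C$, put $e_\eta(w):=e^{-\im\,\mathrm{Re}(\bar\eta w)}$ and $\langle\eta\rangle:=(1+|\eta|^2)^{1/2}$. We denote by $W^s=W^{s,2}(\C)$ the Sobolev space with norm
$$\|\nu\|_s^2=\int|\widehat\nu(\eta)|^2\langle\eta\rangle^{2s}d\eta,$$
where $\widehat\nu(\eta)=\langle\nu,e_\eta\rangle$ for compactly supported $\nu$. Recall that $W^s$ is a Banach algebra for $s>1$, and that $W^3$ embeds in the space $C^1_b(\C)$ of $C^1$ functions that are bounded together with their gradients. A compactly supported positive measure of finite logarithmic energy lies in $W^{-1}$. A compact set is non-polar exactly when it carries a nonzero such measure \cite{Ran95}.

For a compactly supported distribution $\nu$, let $\mathcal C\nu:=\nu*\frac1z$, so that $\partial(\mathcal C\nu)/\partial\bar z=\pi\nu$.

\begin{lem}\label{lem sobolev}
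Let $K$ be a compact subset of a disc $D$, let $d(z):=\dist(z,K)$, and let $1<s<2$. There is $C>0$ such that the following holds for all distributions $\sigma$ supported in $K$.
\begin{enumerate}[\rm(1)]
\item $\|\mathcal C\sigma\|_{L^2(D)}\le C\|\sigma\|_{-1}$.
\item $\displaystyle\int_{D\setminus K}\Big\|\frac{\sigma}{z-\cdot}\Big\|^2_{-s}\le C\|\sigma\|^2_{-1}$.
\item $\displaystyle\Big\|\frac{\sigma}{z-\cdot}\Big\|_{-s}\le C\,d(z)^{-s}\|\sigma\|_{-s}$ for $z\in D\setminus K$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\vartheta\in C_c^\infty(\C)$ equal to $1$ near $\overline D\cup(\overline D-K)$.

(1) On $D$ we have $\mathcal C\sigma=\sigma*(\vartheta/z)$. Both $\vartheta/z$ and its $\bar z$-derivative are finite measures. Hence the Fourier transform of $\vartheta/z$ is $O(\langle\eta\rangle^{-1})$, and Plancherel's theorem gives (1).

(2) For $z\notin K$, the Fourier transform of $\sigma/(z-\cdot)$ at $\eta$ equals $\mathcal C(e_\eta\sigma)(z)$. By (1), the integral in (2) is at most a constant times
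$$\int\|e_\eta\sigma\|^2_{-1}\langle\eta\rangle^{-2s}d\eta
=\int|\widehat\sigma(\zeta)|^2\Big(\int\langle\zeta-\eta\rangle^{-2}\langle\eta\rangle^{-2s}d\eta\Big)d\zeta.$$
In the inner integral, the region $|\zeta-\eta|\ge|\zeta|/2$ contributes $O(\langle\zeta\rangle^{-2})$, because $s>1$. Its complement contributes $O(\langle\zeta\rangle^{-2s}\log(2+|\zeta|))$, which is also $O(\langle\zeta\rangle^{-2})$.

(3) Let $\beta$ be a smooth function equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,+\infty)$. The function
$$m_z(w):=\frac{\vartheta(w)\,\beta(|w-z|/d(z))}{z-w}$$
equals $1/(z-w)$ near $K$ and vanishes for $|w-z|\le d(z)/4$. It satisfies $|\nabla^lm_z|\le C|w-z|^{-1-l}$ for $l\le2$. Therefore $\|m_z\|_1\le Cd(z)^{-1}$ and $\|m_z\|_2\le Cd(z)^{-2}$. By H\"older's inequality,
$$\|m_z\|_s\le\|m_z\|_1^{2-s}\|m_z\|_2^{s-1}\le Cd(z)^{-s}.$$
Since $W^s$ is a Banach algebra, (3) follows by duality.
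\end{proof}

\section{Removal of pluripolar defect sets}

\begin{thm}\label{thm removal}
Let $(h_j)$ be an admissible sequence on a holomorphic Hilbert bundle over a bounded hyperconvex open set $D\subset\C^n$, and let $F\in A^2(D,h)$. If $\Sigma(F)$ is pluripolar, then $F$ lies in the closure of $\bigcup_jA^2(D,h_j)$ for the norm $\|\cdot\|_{D,h}$.
\end{thm}

\begin{proof}
Write $\Sigma=\Sigma(F)$, and let $\rho<0$ be a smooth plurisubharmonic exhaustion of $D$. By Josefson's theorem \cite{Jos78}, there is a plurisubharmonic function $\psi\not\equiv-\infty$ on $\C^n$ with $\psi=-\infty$ on $\Sigma$. We may assume that $\psi<0$ near $\overline D$.

Fix a smooth function $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,-2]$ and $1$ on $[-1,+\infty)$. Let $\kappa$ be the convex increasing function with $\kappa''=(\chi')^2$ and $\kappa=0$ on $(-\infty,-2]$. Put
$$M:=2\kappa(0)+\sup_D|z|^2,$$
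and let $\ve>0$.

\vskip0.3cm
\noindent{\bf Step One: Cut out the defect set and the boundary.}
\vskip0.2cm

As $t\to+\infty$, the sets $\Omega_t:=D\cap(\{\psi<-t\}\cup\{\rho>-2/t\})$ decrease to a set of measure zero. Fix $t>0$ with $\|F\|_{\Omega_t,h}\le\ve$.

The set $\Sigma\cap\{\rho\le-1/t\}$ is compact, and the standard regularizations of $\psi$ decrease to $\psi$. So we can choose a regularization $\psi'$ with $\psi\le\psi'<0$ on $D$ and $\psi'<-2t$ on this compact set. Define
$$\theta:=\big(1-\chi(t\rho)\big)\,\chi(\psi'/t),\qquad
\phi:=\kappa(t\rho)+\kappa(\psi'/t)+|z|^2.$$
The support of $\theta$ lies in $\{\rho\le-1/t\}\cap\{\psi'\ge-2t\}$, which is a compact subset of $D\setminus\Sigma$. On $D\setminus\Omega_t$ we have $\theta=1$ and $\dpa\theta=0$.

The function $\phi$ is smooth and strictly plurisubharmonic, and $0\le\phi\le M$. For every smooth plurisubharmonic $g$ we have
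$$\im\partial\dpa\kappa(g)\ge\im\partial\chi(g)\wedge\dpa\chi(g).$$
It follows that $|\dpa\chi(t\rho)|_\phi\le1$ and $|\dpa\chi(\psi'/t)|_\phi\le1$, and so $|\dpa\theta|_\phi\le2$. Therefore
\begin{equation}\label{eq cutoff}
\|(1-\theta)F\|_{D,h}\le\ve,\qquad
\Big(\int_D|\dpa\theta\otimes F|^2_{h,\phi}\Big)^{1/2}\le2\ve.
\end{equation}

\vskip0.3cm
\noindent{\bf Step Two: Glue the local approximations.}
\vskip0.2cm

Cover $\Supp\theta$ by finitely many open sets $U_a$ such that $F|_{U_a}$ lies in the closure of $\bigcup_jA^2(U_a,h_j)$. Write $\theta=\sum_a\theta_a$ with $\theta_a\in C_c^\infty(U_a)$. For sections $F_a\in A^2(U_a,h_{j_0})$, put $G:=\sum_a\theta_aF_a$. Then
$$G-F=(\theta-1)F+\sum_a\theta_a(F_a-F),\qquad
\dpa G=\dpa\theta\otimes F+\sum_a\dpa\theta_a\otimes(F_a-F).$$
The functions $\theta_a$ and $|\dpa\theta_a|_\phi$ are bounded and have already been fixed. By \eqref{eq cutoff}, we can therefore choose $j_0$ and the sections $F_a$ so that
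$$\|G-F\|_{D,h}\le2\ve,\qquad\Big(\int_D|\dpa G|^2_{h,\phi}\Big)^{1/2}\le3\ve.$$

\vskip0.3cm
\noindent{\bf Step Three: Choose the index and solve the $\dpa$-equation.}
\vskip0.2cm

Both $G$ and $\dpa G=\sum_a\dpa\theta_a\otimes F_a$ are square integrable for $h_{j_0}$. By \eqref{eq dct}, there is $j\ge j_0$ with
$$\int_D|\dpa G|^2_{h_j,\phi}\le16\ve^2.$$
Lemma \ref{lem hor} gives a section $u$ with $\dpa u=\dpa G$ and $\|u\|_{D,h_j}\le4e^{M/2}\ve$. Then $G-u\in A^2(D,h_j)$. Since $h\le h_j$,
$$\|G-u-F\|_{D,h}\le(2+4e^{M/2})\ve.$$
The constant $M$ does not depend on $\ve$, so the theorem follows.
\end{proof}

Applying the theorem on small balls, we obtain the following.

\begin{cor}\label{cor portion}
Let $(h_j)$ be admissible and let $F$ be a section of $\cE(h)$. Then no nonempty relatively open subset of $\Sigma(F)$ is pluripolar.
\end{cor}

\begin{rem}
Positivity entered the proof only through Lemma \ref{lem hor}. Hence Theorem \ref{thm removal} remains valid on trivial bundles when the $h_j$ are only assumed to satisfy the optimal $L^2$ estimate of \cite{DNWZ23,LXYZ}.
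\end{rem}

\section{Openness and strong openness on Hilbert bundles}

\subsection{An openness theorem}

\begin{thm}\label{thm open}
Let $(h_j)$ be an admissible sequence on a holomorphic Hilbert bundle $E$ near $o\in\C^n$. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $\|h\|$ is integrable near $o$;
\item $n=1$ and $\cE(h)_o=\cO(E)_o$.
\end{enumerate}
Then $\Ebar_o=\cO(E)_o$.
\end{thm}

\begin{proof}
We use induction on $n$. Assume that $o=0$ and that $E$ is trivial with fiber $H$. In both cases $\cE(h)_0=\cO(E)_0$, so Lemma \ref{lem baire} applies. After dilating the coordinates and multiplying the metrics by a constant, we may assume that the sequence is defined near $\overline P$ and that
$$|x|_h\ge\|x\|\ \text{ on }P,\qquad\int_P|x|^2_h\le M\|x\|^2\qquad(x\in H)$$
for some $M>0$. In case (a) we also assume $\|h\|\in L^1(P)$. Put
$$\mathcal N:=\bigcup_jA^2(P,h_j).$$
This is a vector space, and it is stable under multiplication by polynomials.

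\vskip0.3cm
\noindent{\bf Step One: Approximate the value at the origin, uniformly in the vector.}
\vskip0.2cm

We claim that there is $C_4>0$ such that, for every unit vector $x\in H$, some $F_x\in\mathcal N$ satisfies
\begin{equation}\label{eq claim}
\|F_x(0)-x\|\le\frac12,\qquad\sup_{\frac34P}\|F_x\|\le C_4.
\end{equation}

Let $\eta>0$ be a small constant, to be chosen below, and put $r_0:=\frac12e^{-M/\eta^2}$. Then
$$\int_\Delta\|x\|^2_{S_w,h}\le M<2\pi M=\int_{\{r_0<|w|<1/2\}}\frac{\eta^2}{|w|^2}.$$
Hence $\|x\|_{S_w,h}<\eta/|w|$ for all $w$ in a subset of positive measure of the annulus $r_0<|w|<1/2$. Fix such a $w$. If $n\ge2$, we are in case (a), and by Fubini's theorem we may also require $\|h\|$ to be integrable on $S_w$.

There are $j$ and $f\in A^2(S_w,h_j)$ with
\begin{equation}\label{eq slice}
\|f(0,w)-x\|\le\frac14,\qquad\|f\|_{S_w,h_j}<\frac{\eta}{|w|}.
\end{equation}
Indeed, if $n=1$, take $f=x$ and $j$ large. If $n\ge2$, the induction hypothesis shows that the constant section $x$ has empty defect set for the sequence restricted to the ball $S_w$. By Theorem \ref{thm removal}, it is a $\|\cdot\|_{S_w,h}$-limit of elements of $\bigcup_jA^2(S_w,h_j)$. A sufficiently close approximation $f$ satisfies the first inequality in \eqref{eq slice}, by the mean value inequality. It also satisfies $\|f\|_{S_w,h}<\eta/|w|$. By \eqref{eq dct}, the second inequality then holds for large $j$.

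By Lemma \ref{lem ot}, $f$ extends to a section $F_x\in A^2(P,h_j)$ of norm at most $C_1\eta/|w|$. The mean value inequality and Cauchy's estimate give
$$\sup_{\frac34P}\|F_x\|\le\frac{C_2\eta}{|w|},\qquad
\|F_x(0)-F_x(0,w)\|\le|w|\cdot\frac{C_3\eta}{|w|}=C_3\eta,$$
where $C_2$ and $C_3$ depend only on $n$. Choose $\eta:=1/(4C_3)$. Then \eqref{eq claim} holds with $C_4:=C_2\eta/r_0$, which does not depend on $x$.

\vskip0.3cm
\noindent{\bf Step Two: Approximate all germs.}
\vskip0.2cm

Let a holomorphic germ at $0$ be given. Choose $r>0$ so small that this germ lies in $\mathcal A_r$, that $\mathcal N\subset\mathcal A_r$, and that
$$\|F_x-x\|_{\mathcal A_r}\le\frac34\qquad\text{for all unit vectors }x.$$
The last condition can be met by \eqref{eq claim} and Cauchy's estimates.

For a polynomial $G=\sum c_\alpha z^\alpha$, the section
$$G':=\sum_{c_\alpha\ne0}\|c_\alpha\|\,z^\alpha F_{c_\alpha/\|c_\alpha\|}$$
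belongs to $\mathcal N$, and $\|G-G'\|_{\mathcal A_r}\le\frac34\|G\|_{\mathcal A_r}$. Polynomials are dense in $\mathcal A_r$, so
$$\dist(G,\mathcal N)\le\tfrac34\|G\|_{\mathcal A_r}\qquad\text{for all }G\in\mathcal A_r.$$
Replace $G$ by $G-G''$ and take the infimum over $G''\in\mathcal N$. This gives $\dist(G,\mathcal N)\le\frac34\dist(G,\mathcal N)$. Thus $\mathcal N$ is dense in $\mathcal A_r$. By Lemma \ref{lem baire}, the given germ is a $\|\cdot\|_{\Delta^n_{r'},h}$-limit of elements of $\mathcal N$ for some $r'>0$.
\end{proof}

\subsection{The strong openness property}

\begin{cor}\label{cor soc}
Let $(h_j)$ be an admissible sequence on $E\to U$, and let $Z\subset U$ be closed and pluripolar. Assume that condition {\rm(a)} or {\rm(b)} of Theorem \ref{thm open} holds at every point of $U\setminus Z$. Then $\bigcup_jA^2(D,h_j)$ is dense in $A^2(D,h)$ for every bounded hyperconvex open set $D\subset U$. In particular $\Ebar=\cE(h)$, and Lempert's problem has an affirmative answer for $(h_j)$.
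\end{cor}

\begin{proof}
By Theorem \ref{thm open}, every $F\in A^2(D,h)$ has $\Sigma(F)\subset Z$, so Theorem \ref{thm removal} applies. Taking for $D$ small balls gives $\Ebar=\cE(h)$. If $U$ is pseudoconvex and $U'\Subset U$, take for $D$ a sublevel set, containing $U'$, of a smooth plurisubharmonic exhaustion of $U$.
\end{proof}

\begin{rem}\label{rem finite}
Suppose that $E$ has finite rank and that $h_1$ is finite almost everywhere. Locally $\|h\|\le C\det h_1$, since $h_1\ge h$ is bounded below. The function $\varphi_1:=-\log\det h_1$ is plurisubharmonic, and $\mathcal I(\varphi_1)$ is coherent \cite{Nad90}. Hence (a) holds outside a nowhere dense analytic set. Submodules of $\cO(E)_z$ are closed under uniform convergence near $z$. Thus Corollary \ref{cor soc} gives back the known equality $\bigcup_j\cE(h_j)=\cE(h)$ of \cite{GZ15a,Lem17}.
\end{rem}

\section{Failure of strong openness}

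\subsection{Flat metrics with a prescribed defect}

\begin{thm}\label{thm counter}
Let $D\subset\C$ be a disc, let $K\subset D$ be a nonempty compact set of area zero, and let $1<s<2$. There are a separable Hilbert space $H$ and an admissible sequence $(h_j)$ on $D\times H$ with the following properties.
\begin{enumerate}[\rm(1)]
\item All $h_j$ and $h$ are smooth flat Hermitian metrics on $D\setminus K$, and $\|h\|\le C\dist(\cdot,K)^{-2s}$.
\item There is a surjective morphism of $\cO$-modules $\Res:\cE(h)\to\mathcal W_K$ with kernel $\Ebar$. In particular $\Sigma(F)=\Supp\Res F$.
\item Every $\sigma\in W^{-1}$ supported in $K$ equals $\Res F_\sigma$ for a constant section $F_\sigma\in A^2(D,h)$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $d(z)=\dist(z,K)$.

\vskip0.3cm
\noindent{\bf Step One: Construct the metrics.}
\vskip0.2cm

Consider the Hilbert spaces
$$V:=\{\nu\in W^{-s}\mid\Supp\nu\subset K\},\qquad W:=\{a|_K\mid a\in W^3\},$$
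where $W$ has the quotient norm. Extension with minimal norm defines a bounded linear map $\Ext:W\to W^3\subset C^1_b(\C)$. Let $T$ and $S$ be the operators of multiplication by the coordinate $w$ on $V$ and on $W$, respectively. They are bounded. For $z\notin K$, the operators $z-T$ and $z-S$ are invertible, and their inverses are multiplication by $1/(z-w)$.

Let $\one\in W$ be the constant function, and let $\tau(\nu):=\langle\nu,1\rangle$, a bounded functional on $V$. Choose $c>0$ such that $B(z):=c(z-S)$ is a contraction for all $z\in D$. Put
$$H:=V\oplus\bigoplus_{i\ge1}W,$$
and write its elements as $x=(x_0,x_1,\dots)$. For $1\le j\le\infty$, define a holomorphic map $A_j:\C\to\End H$ by
$$(A_j(z)y)_i:=
\begin{cases}
(z-T)y_0,& i=0,\\
y_i-2^{-i}\tau(y_0)\one,&1\le i\le j,\\
B(z)y_i-2^{-i}\tau(y_0)\one,& i>j.
\end{cases}$$
For finite $j$, put
$$|x|^2_{h_j(z)}:=\sup_{l\ge1}\big\langle(A_j(z)A_j(z)^*+1/l)^{-1}x,x\big\rangle.$$

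The metrics under the supremum are smooth and increase with $l$. They are also Nakano semi-positive. To see this, put $\widetilde A:=(A_j,l^{-1/2}):H\oplus H\to H$ and $Q:=\widetilde A\widetilde A^*$. The Nakano form of the metric $Q^{-1}$ is
$$Q^{-1}(Q_{z\bar z}-Q_zQ^{-1}Q_{\bar z})Q^{-1}
=Q^{-1}\widetilde A'\,(\mathrm{Id}-\widetilde A^*Q^{-1}\widetilde A)\,(\widetilde A')^*Q^{-1},$$
and $\widetilde A^*Q^{-1}\widetilde A$ is an orthogonal projection. So the Nakano curvature of $h_j$ dominates $0$.

On $D$, the operator $A_j$ is obtained from $A_{j+1}$, and also from $A_\infty$, by composing on the right with a contraction. Hence
$$A_jA_j^*\le A_{j+1}A_{j+1}^*\le A_\infty A_\infty^*\le C\,\mathrm{Id},$$
and $(h_j)$ is admissible.

Outside $K$ the operators $A_j$ are invertible, and $|x|_{h_j}=\|A_j^{-1}x\|$. For a holomorphic section $F=(F_0,F_1,\dots)$, define outside $K$ the holomorphic functions
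$$u_F(z):=(z-T)^{-1}F_0(z)\in V,\qquad v_F(z):=\tau(u_F(z))\in\C.$$
Then, outside $K$,
\begin{equation}\label{eq hj}
|F|^2_{h_j}=\|u_F\|^2+\sum_{1\le i\le j}\|F_i+2^{-i}v_F\one\|^2+\sum_{i>j}\|B^{-1}(F_i+2^{-i}v_F\one)\|^2.
\end{equation}
At each point the last sum tends to $0$ as $j\to\infty$. Therefore
\begin{equation}\label{eq h}
|F|^2_h=\|A_\infty^{-1}F\|^2=\|u_F\|^2+\sum_{i\ge1}\|F_i+2^{-i}v_F\one\|^2.
\end{equation}
Thus $h_j$ and $h$ are smooth and flat on $D\setminus K$. The bound for $\|h\|$ follows from Lemma \ref{lem sobolev}(3). This proves (1).

Since $K$ has area zero, \eqref{eq h} shows that $F$ is a section of $\cE(h)$ exactly when $u_F$ is locally square integrable. In this case $|v_F|\le C|F|_h$, so $v_F$ defines an $L^2_\loc$ function across $K$. We put
$$\Res F:=\frac1\pi\frac{\partial v_F}{\partial\bar z}$$
in the sense of distributions. This defines a morphism of $\cO$-modules $\cE(h)\to\mathcal W_K$.

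\vskip0.3cm
\noindent{\bf Step Two: The morphism $\Res$ vanishes on $\Ebar$.}
\vskip0.2cm

Let $F\in A^2(U',h_j)$, and put $i:=j+1$. By \eqref{eq hj}, the function
$$b:=(z-S)^{-1}(F_i+2^{-i}v_F\one)$$
belongs to $L^2(U',W)$. Define
$$p(z):=(\Ext F_i(z))(z),\qquad q:=p+2^{-i}v_F.$$
The function $p$ is of class $C^1$ on $U'$, because $\Ext F_i$ is holomorphic with values in $C^1_b(\C)$.

For $z\in U'\setminus K$, let $w\in K$ be a point nearest to $z$. Then
$$F_i(z)(w)+2^{-i}v_F(z)=(z-w)\,b(z)(w),\qquad
|p(z)-F_i(z)(w)|\le Cd(z)\|F_i(z)\|.$$
Hence $|q|\le Cd\,(\|b\|+\|F_i\|)$, and so
\begin{equation}\label{eq hardy}
q/d\in L^2_\loc(U').
\end{equation}

Consider the Lipschitz functions $\chi_\delta:=\min\{1,\max\{0,d/\delta-1\}\}$. They vanish near $K$ and tend to $1$ almost everywhere as $\delta\to0$. Since $v_F$ is holomorphic outside $K$,
$$\dpa(\chi_\delta q)=\chi_\delta\,\dpa p+q\,\dpa\chi_\delta.$$
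The last term is supported in $\{\delta\le d\le2\delta\}$ and is bounded by $C|q|/d$. By \eqref{eq hardy}, it tends to $0$ in $L^2_\loc(U')$. Therefore $\dpa q=\dpa p$ on all of $U'$, which means that $\Res F=0$.

Convergence for $\|\cdot\|_{U',h}$ implies convergence of the functions $v_F$ in $L^2(U')$. Hence $\Res$ vanishes on $\Ebar$.

\vskip0.3cm
\noindent{\bf Step Three: The kernel of $\Res$ is contained in $\Ebar$.}
\vskip0.2cm

Let $F\in A^2(U',h)$ with $\Res F=0$. By Weyl's lemma, $v_F$ extends holomorphically to $U'$. So
$$F^{(j)}:=\big(F_0,\dots,F_j,\,-2^{-j-1}v_F\one,\,-2^{-j-2}v_F\one,\,\dots\big)$$
is a holomorphic section on $U'$. By \eqref{eq hj} and \eqref{eq h}, outside $K$ we have
$$|F^{(j)}|_{h_j}\le|F|_h,\qquad|F-F^{(j)}|^2_h=\sum_{i>j}\|F_i+2^{-i}v_F\one\|^2\le|F|_h^2.$$
Thus $F^{(j)}\in A^2(U',h_j)$, and $\|F-F^{(j)}\|_{U',h}\to0$ by dominated convergence.

\vskip0.3cm
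\noindent{\bf Step Four: The morphism $\Res$ is surjective.}
\vskip0.2cm

Let $\sigma\in W^{-1}$ be supported in $K$. Then $\sigma\in V$, and we put $F_\sigma:=(\sigma,0,0,\dots)$. By Lemma \ref{lem sobolev}(2), the function $u_{F_\sigma}(z)=\sigma/(z-\cdot)$ is square integrable on $D$. So $F_\sigma\in A^2(D,h)$.

Outside $K$ we have $v_{F_\sigma}=\mathcal C\sigma$. By Lemma \ref{lem sobolev}(1), the distribution $\mathcal C\sigma$ is an $L^2$ function on $D$. Since $K$ has area zero, it coincides with $v_{F_\sigma}$ as a distribution. Therefore $\Res F_\sigma=\sigma$, which proves (3).

After multiplication by a cut-off function, every germ of $\mathcal W_K$ is the germ of such a $\sigma$. Together with Steps Two and Three, this proves (2).
\end{proof}

\begin{rem}\label{rem uniform}
Let $K$ be non-polar, and let $\sigma$ be a probability measure of finite energy on $K$. Then $F_\sigma$ cannot be approximated as in Lempert's problem on any open set that meets $\Supp\sigma$.

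Passing to locally uniform convergence on $D$ does not help. Take a circle $\gamma\subset D$ that surrounds $K$, and put
$$\Lambda(F):=\frac1{2\pi\im}\int_\gamma v_F\,dz.$$
This functional is continuous for uniform convergence on $\gamma$. It vanishes on every $A^2(D,h_j)$ by Step Two, whereas $\Lambda(F_\sigma)=1$.
\end{rem}

\subsection{Sharpness}

\begin{cor}\label{cor sharp}
The three assertions of Theorem \ref{intro sharp} hold.
\end{cor}

\begin{proof}
(1) If $Z$ is polar, apply Corollary \ref{cor soc}. Otherwise $Z$ contains a non-polar compact set $K$. We may assume that $K$ has area zero: a compact set of positive area meets some line in a set of positive length, and such a set is non-polar. Theorem \ref{thm counter} and Remark \ref{rem uniform} then give a sequence for which density fails.

(2) The condition is necessary by Corollary \ref{cor portion}. Conversely, let $K\ne\emptyset$ satisfy it. Enumerate as $D_1,D_2,\dots$ the open discs with rational center and radius that meet $K$. Each $K\cap\overline{D_l}$ carries a probability measure $\mu_l$ of finite energy. For sufficiently small numbers $\ve_l>0$, the measure $\sigma:=\sum_l\ve_l\mu_l$ is finite, lies in $W^{-1}$, and has support $K$. By Theorem \ref{thm counter}, $\Sigma(F_\sigma)=K$.

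(3) Choose $1<s<2$ and $0<\delta<1$ with $2sp<2-\delta$. Let $K\subset D$ be a self-similar Cantor set of dimension $\delta$ on a line. It is non-polar, and $\{d<t\}$ has area $O(t^{2-\delta})$. Hence $d^{-2sp}$ is integrable on $D$, and Theorem \ref{thm counter} settles the case $n=1$.

For $n\ge2$, pull this example back to $D\times\Delta^{n-1}$. The sequence stays admissible, and $\|h\|\in L^p$. Suppose that the pull-back of $F_\sigma$ could be approximated near a point of $\Supp\sigma\times\Delta^{n-1}$. By Fubini's theorem, a subsequence of the approximations would approximate $F_\sigma$ on almost every nearby line parallel to the $z_1$-axis. This contradicts $\Sigma(F_\sigma)=\Supp\sigma$.
\end{proof}

\section{An example in finite rank}

The effectiveness theorem of \cite{LXYZ} is expressed through $\det h$. The next example shows that the most direct quantitative form of strong openness cannot hold uniformly in the rank. A section may have bounded norm for $(k^{-1}+\delta)^{-1}$, with $\delta$ arbitrarily small, and still stay at a fixed distance from $A^2(D,k)$.

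\begin{exa}
Let $D=\Delta_2$ and $N=2M$ with $M\ge2$. Let $\C^N$ have an orthogonal basis $(e_l)_{l\in\mathbb Z/N}$ with
$$\|e_l\|^2=(1+|l|)^{-1/2}\qquad(|l|\le M).$$
Put $Te_l:=e_{l+1}$ and $A(z):=z-T$. Consider the metrics
$$k:=(AA^*)^{-1},\qquad k_\delta:=(AA^*+\delta)^{-1},\qquad\delta:=N^{-3/2}.$$
As in Section 5, their Nakano curvature dominates $0$. They are bounded below uniformly in $N$. We claim that there are constants $C,c>0$, independent of $N$, such that
$$\|e_0\|_{D,k_\delta}\le C,\qquad\text{but}\qquad\sup_{|z|=3/2}\|F-e_0\|\ge c\quad\text{for all }F\in A^2(D,k).$$

For the first inequality, write $e_0=Au+y$, where
$$\begin{aligned}
u&=\sum_{l=0}^{M-1}z^{-l-1}e_l,&y&=z^{-M}e_M&&\text{for }|z|>1,\\
u&=-\sum_{l=1}^{M}z^{l-1}e_{-l},&y&=z^Me_{-M}&&\text{for }|z|<1.
\end{aligned}$$
Then $|e_0|^2_{k_\delta}\le\|u\|^2+\|y\|^2/\delta$. Moreover
$$\int_D\|u\|^2\le C\sum_{l\ge0}(1+l)^{-3/2},\qquad\int_D\|y\|^2\le CN^{-3/2}.$$

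For the second inequality, expand $F=\sum_{a,l}c_{a,l}z^ae_l$ and put $\Lambda(F):=\sum_{a\ge0}c_{a,-a}$. By Cauchy's estimates,
$$|\Lambda(F)|\le\sum_{a\ge0}(1+a)^{1/4}(2/3)^a\sup_{|z|=3/2}\|F\|.$$
A shift of the summation index shows that $\Lambda(AG)=0$ for every holomorphic $G$. If $F\in A^2(D,k)$, then $A^{-1}F$ is meromorphic and square integrable, hence holomorphic. So $\Lambda(F)=0$, whereas $\Lambda(e_0)=1$. This proves the claim.
\end{exa}

\end{document}
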